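\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\XXX}{\mathcal{X}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\III}{\mathbb{I}}
\newcommand{\bbbn}{\mathbb{N}}
\newcommand{\bbbr}{\mathbb{R}}
\newcommand{\bbbrbar}{\overline{\mathbb{R}}}
\newcommand{\UE}{\overline{\mathbb{E}}}
\newcommand{\UP}{\overline{\mathbb{P}}}
\newcommand{\LP}{\underline{\mathbb{P}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\title{A short proof of L\'evy's zero-one law\\in game-theoretic probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the game-theoretic form of L\'evy's zero-one law
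  due to Shafer, Vovk, and Takemura, in its full generality.
  The usual crossing argument is replaced by a single rule:
  exchange the current hedge for a noticeably cheaper one whenever possible,
  and keep the savings.
  Countable subadditivity is not assumed,
  and no separate argument is needed to do without it.
\end{abstract}

\section{Introduction}

This article gives a new proof of the main result of Shafer, Vovk, and Takemura
(\cite{SVT}, Theorem~2),
which carries L\'evy's zero-one law (\cite{Levy}, Section~41)
over to game-theoretic probability.
The result says that, almost surely,
the conditional upper expectations of a function bounded from below
have a lower limit at least as large as the value of the function.
The outcome space is arbitrary,
the function may be non-measurable and may take the value $\infty$,
and the prices at each trial need only be finitely subadditive.

The proof in \cite{SVT} is a multiplicative form of Doob's crossing argument.
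For each pair of rationals $a<b$ it constructs two interlaced sequences of stopping times,
buys a hedge when the price falls below $a$,
sells it when its value exceeds $b$, and reinvests the proceeds.
The construction is then modified, and an infinite sum regrouped,
to remove the assumption of countable subadditivity.
A stopping argument finally turns unbounded capital into a bound on upper probability.
T'Joens, De Bock, and de Cooman \cite{TCB18,TBC19}
adapt the crossing argument to their setting of finite outcome spaces.
The law is also treated in \cite{SV19}, Chapter~8, and \cite{TBC20}, Theorem~19.
We have not examined the proofs in these last two sources,
but we know of no earlier proof that departs from the crossing scheme.

In our proof a hedge is never sold for cash;
it is only exchanged for a cheaper one.
This removes the pairs of levels, the alternating stopping times, and the products.
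Starting the $k$th strategy at trial $k$ removes the second construction,
and the capital tends to infinity without being stopped.

The ingredients have precedents.
Abandoning a strategy once it is no longer nearly optimal
is the idea behind the reset strategies for stochastic games:
see Gimbert and Horn \cite{GH}, Gimbert and Kelmendi \cite{GK},
and, for the related existence result, Mashiah-Yaakovi \cite{MY}.
That work is measure-theoretic, and \cite{GK} takes martingale theory as a tool.
Setting money aside and mixing strategies with weights $2^{-k}$
are standard in game-theoretic probability \cite{SV01},
and delayed starts are familiar from algorithmic randomness.
That countable subadditivity can be avoided
by making a sum finite at each trial was observed in \cite{SVT}.
What we believe to be new is that the exchange rule, with its savings counted,
proves L\'evy's law directly.

Section~\ref{sec:expectation} recalls the definitions
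and proves the one elementary lemma that we need.
Section~\ref{sec:levy} proves the law.
Section~\ref{sec:subadditivity}, which is not needed for the proof,
explains by two examples why the strategies are combined as they are.

We write $\bbbn=\{1,2,\ldots\}$ and $\bbbrbar=[-\infty,\infty]$,
with the convention $\infty+(-\infty)=\infty$.
The indicator of a set $E$ is $\III_E$, and ``positive'' means $\ge0$.

\section{Game-theoretic expectation and probability}
\label{sec:expectation}

The setting is that of \cite{SVT}.
Fix a non-empty set $\XXX$ of outcomes
and a sequence $\EEE_1,\EEE_2,\ldots$ of \emph{outer probability contents} on $\XXX$.
This means that each $\EEE_n$ assigns a value in $\bbbrbar$ to every $f:\XXX\to\bbbrbar$,
subject to four axioms:
\begin{enumerate}
\item\label{ax:order}
  $\EEE_n(f)\le\EEE_n(g)$ whenever $f\le g$;
\item\label{ax:scaling}
  $\EEE_n(cf)=c\,\EEE_n(f)$ for $c\in(0,\infty)$;
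\item\label{ax:sum}
  $\EEE_n(f+g)\le\EEE_n(f)+\EEE_n(g)$;
\item\label{ax:norm}
  $\EEE_n(c)=c$ for real constants $c$.
\end{enumerate}
At trial $n$ a player called Skeptic may buy any payoff $f$
whose price $\EEE_n(f)$ does not exceed his capital.
His opponent, World, then picks $x_n\in\XXX$,
and Skeptic's capital becomes $f(x_n)$.

Let $\Omega:=\XXX^{\infty}$.
Finite sequences of outcomes are \emph{situations};
they form the set $\XXX^*$, and the empty one is $\Box$.
For a situation $s$, we write $|s|$ for its length,
$sx$ for $s$ followed by the outcome $x$,
and $\Gamma(s)$ for the set of $\omega\in\Omega$ that begin with $s$.
The first $n$ outcomes of $\omega$ form the situation $\omega^n$.

Skeptic's possible capital processes are the \emph{supermartingales},
that is, the functions $\SSS:\XXX^*\to\bbbrbar$ such that
\begin{equation}\label{eq:super}
  \EEE_{|s|+1}\bigl(\SSS(s\,\cdot)\bigr)\le\SSS(s)
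\end{equation}
for every situation $s$; here $\SSS(s\,\cdot)$ is the function $x\mapsto\SSS(sx)$.
By Axioms~\ref{ax:scaling}--\ref{ax:norm},
the supermartingales that are bounded below include the real constants
and are closed under finite sums and under multiplication by $c\in(0,\infty)$.

Let $\xi:\Omega\to\bbbrbar$.
We call a supermartingale $\SSS$ a \emph{hedge for $\xi$ in $s$}
if it is bounded below and
\[
  \liminf_{n\to\infty}\SSS(\omega^n)\ge\xi(\omega)
  \qquad\text{for all }\omega\in\Gamma(s).
\]
It is then also a hedge for $\xi$ in every $sx$.
The \emph{upper expectation} of $\xi$ given $s$ is
\[
  \UE(\xi\mid s):=\inf\{\SSS(s):\SSS\text{ is a hedge for $\xi$ in $s$}\}.
\]
An event $E\subseteq\Omega$ has
\emph{upper probability} $\UP(E\mid s):=\UE(\III_E\mid s)$
and \emph{lower probability} $\LP(E\mid s):=-\UE(-\III_E\mid s)$.
The condition is omitted when $s=\Box$.
A property holds for \emph{almost all} $\omega$
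if the set of $\omega$ that have it has lower probability~$1$.

The following standard fact is a form of Lemma~1 in \cite{SVT};
we include the argument.

\begin{lemma}\label{lem:coherence}
  If $\SSS$ is a hedge for $\xi$ in $s$ and $\xi\ge c\in\bbbr$, then $\SSS(s)\ge c$.
\end{lemma}
\begin{proof}
  Suppose $\SSS(s)<r<c$.
  Whenever $\SSS(t)<r$, there is an $x$ with $\SSS(tx)<r$,
  since otherwise \eqref{eq:super} and Axioms~\ref{ax:order} and~\ref{ax:norm}
  would give $\SSS(t)\ge r$.
  Hence some $\omega\in\Gamma(s)$ has $\SSS(\omega^n)<r$ for all $n\ge|s|$,
  which is impossible for a hedge.
\end{proof}

\section{L\'evy's zero-one law}
\label{sec:levy}

The first assertion below is Theorem~2 of \cite{SVT}.

\begin{theorem}\label{thm:levy}
  If $\xi:\Omega\to(-\infty,\infty]$ is bounded below, then
  \begin{equation}\label{eq:goal}
    \liminf_{n\to\infty}\UE(\xi\mid\omega^n)\ge\xi(\omega)
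  \end{equation}
  for almost all $\omega$.
  Moreover, there is a positive supermartingale $\TTT$ with $\TTT(\Box)=2$
  such that $\TTT(\omega^n)\to\infty$ for every $\omega$ violating \eqref{eq:goal}.
\end{theorem}

The idea is as follows.
Skeptic holds a hedge and switches to a new one whenever this saves him more than $1/k$.
If he switches infinitely often, he becomes infinitely rich.
If not, his last hedge eventually exceeds the upper expectation by at most $1/k$,
and so the upper expectation follows it up to $\xi$, to within $1/k$.

\begin{proof}
  Adding a real constant to $\xi$ adds it to all hedges,
  and so to both sides of \eqref{eq:goal}.
  We may therefore assume $\xi\ge0$.

  \emph{The strategy.}
  Fix $k\in\bbbn$.
  We attach to each situation $s$ a supermartingale $\HHH_s$ (the hedge held)
  and an integer $N_s$ (the number of switches made).
  Start with the constant $\HHH_{\Box}:=k$ and with $N_{\Box}:=0$.
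  In a situation $t=sx$ we \emph{switch} if
  \begin{equation}\label{eq:switch}
    |t|\ge k
    \quad\text{and}\quad
    \UE(\xi\mid t)+1/k<\HHH_s(t).
  \end{equation}
  In that case we choose a hedge $\HHH_t$ for $\xi$ in $t$ with $\HHH_t(t)+1/k<\HHH_s(t)$
  and set $N_t:=N_s+1$.
  Otherwise we keep $\HHH_t:=\HHH_s$ and $N_t:=N_s$.
  Define
  \[
    \TTT_k(s):=\HHH_s(s)+N_s/k.
  \]
  By induction, $\HHH_s$ is a hedge for $\min(\xi,k)$ in $s$,
  so Lemma~\ref{lem:coherence} gives $\TTT_k(s)\ge N_s/k\ge0$.
  Whether or not we switch in $sx$, we have $\TTT_k(sx)\le\HHH_s(sx)+N_s/k$.
  Therefore
  \[
    \EEE_{|s|+1}\bigl(\TTT_k(s\,\cdot)\bigr)
    \le\EEE_{|s|+1}\bigl(\HHH_s(s\,\cdot)\bigr)+N_s/k
    \le\TTT_k(s),
  \]
  and $\TTT_k$ is a positive supermartingale.

  \emph{The alternative.}
  If there are infinitely many switches along $\omega$,
  then $\TTT_k(\omega^n)\ge N_{\omega^n}/k\to\infty$.
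  If there are finitely many,
  then $\HHH_{\omega^n}$ equals a fixed $\HHH$ from some $n$ on,
  and the failure of \eqref{eq:switch} gives
  $\UE(\xi\mid\omega^n)\ge\HHH(\omega^n)-1/k$ for all large $n$.
  Since $\HHH$ is a hedge for $\min(\xi,k)$ in a prefix of $\omega$,
  \begin{equation}\label{eq:approx}
    \liminf_{n\to\infty}\UE(\xi\mid\omega^n)\ge\min(\xi(\omega),k)-1/k.
  \end{equation}

  \emph{The sum.}
  Put $\TTT:=\sum_{k=1}^{\infty}2^{-k}\TTT_k$.
  We have $\TTT_k(s)=k$ when $|s|<k$.
  So $\TTT(\Box)=2$,
  and on the situations of length at most $n$ the function $\TTT$
  coincides with the supermartingale
  \[
    \sum_{k\le n}2^{-k}\TTT_k+\sum_{k>n}2^{-k}k.
  \]
  As $n$ is arbitrary, $\TTT$ is a positive supermartingale.
  If $\omega$ violates \eqref{eq:goal}, it violates \eqref{eq:approx} for some $k$,
  and then $\TTT(\omega^n)\ge2^{-k}\TTT_k(\omega^n)\to\infty$.

  Finally, let $A$ be the set of $\omega$ satisfying \eqref{eq:goal}.
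  For every $\epsilon>0$, $\epsilon\TTT-1$ is a hedge for $-\III_A$ in $\Box$
  with initial value $2\epsilon-1$.
  Together with Lemma~\ref{lem:coherence}
  this gives $\UE(-\III_A)=-1$, that is, $\LP(A)=1$.
\end{proof}

The law owes its name to the case of indicators (\cite{SVT}, Corollary~2).

\begin{corollary}
  Let $E\subseteq\Omega$.
  For almost all $\omega$, if $\omega\in E$ then $\UP(E\mid\omega^n)\to1$.
\end{corollary}
\begin{proof}
  Upper probabilities lie in $[0,1]$,
  by Lemma~\ref{lem:coherence} and because the constant $1$ is a hedge for $\III_E$.
  So the stated property is \eqref{eq:goal} for $\xi=\III_E$.
\end{proof}

\begin{remark}
  The proof never compares the prices in different situations.
  It therefore applies unchanged
  when each situation has its own outer probability content.
  It also applies to the protocol with Forecaster in Section~7 of \cite{SVT}:
  read $x$ as a pair consisting of a forecast and an outcome,
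  and check \eqref{eq:super} for each forecast separately.
\end{remark}

\section{The role of subadditivity}
\label{sec:subadditivity}

The condition $|t|\ge k$ in \eqref{eq:switch} is there only to make $\TTT$ a supermartingale.
Some such precaution is needed,
since Axioms~\ref{ax:order}--\ref{ax:norm} allow neither countable sums of supermartingales
nor countable unions of events of upper probability zero.

\begin{example}
  Let $\XXX=\bbbn$ and $\EEE_n(f):=\limsup_{x\to\infty}f(x)$; all four axioms hold.
  Let $\SSS_j(s)$ be $1$ if $s$ begins with $j$, and $0$ otherwise.
  Each $\SSS_j$ is a positive supermartingale starting from $0$,
  so the event that the first outcome is $j$ has upper probability $0$.
  But these events cover $\Omega$.
  Likewise $\sum_j\SSS_j$, which is $0$ in $\Box$ and $1$ elsewhere, violates \eqref{eq:super}.
\end{example}

Lemma~\ref{lem:coherence} and the first two steps of the proof
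use only Axioms~\ref{ax:order} and~\ref{ax:norm}
and the identity $\EEE_n(f+c)=\EEE_n(f)+c$ for real $c$.
One might hope to dispense with the sum, and with Axiom~\ref{ax:sum},
by running a single strategy with a varying threshold.
The next example shows that the theorem does not follow from these weaker properties,
even together with Axiom~\ref{ax:scaling}.

\begin{example}
  Let $\XXX=\{0,1\}$ and $\EEE_n(f):=\min(f(0),f(1))$.
  Axioms~\ref{ax:order}, \ref{ax:scaling}, and~\ref{ax:norm} hold,
  as does the identity above.
  Let $\xi(\omega)$ be the upper density of $1$s in $\omega$ if this density is non-zero,
  and let $\xi(\omega):=1$ otherwise.
  For any $\psi\in\Gamma(s)$,
  the function equal to $\xi(\psi)$ on the prefixes of $\psi$ and to $\infty$ elsewhere
  is a hedge for $\xi$ in $s$.
  Since $\xi$ takes arbitrarily small values on $\Gamma(s)$,
  we get $\UE(\xi\mid s)=0$ for all $s$.
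  But $\xi>0$ everywhere, so \eqref{eq:goal} fails for every $\omega$.
\end{example}

\end{document}
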